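\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Large data and profiles for power-law thin films]{Relaxation of large data in finite time and asymptotic profiles for the power-law thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the no-slip thin-film equation for a power-law fluid with flow-behaviour exponent $\alpha$. Jansen, Lienstromberg and Nik showed that shear-thickening films ($\alpha<1$) become flat in finite time if they start close to a constant. For $\alpha_0<\alpha<1$, where $\alpha_0<1$ is an absolute constant, we remove the smallness assumption: every positive initial value in $H^1$ has a global non-negative weak solution that becomes flat in finite time. The main tool is an entropy estimate, obtained by adding a nonlocal corrector to the Newtonian entropy. Moreover, for every $\alpha\neq1$ we determine the exact asymptotics of uniformly positive solutions. After rescaling, each of them converges to one member of a discrete family of profiles.
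\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
The height $u$ of a capillary-driven film of a power-law fluid on a flat bottom without slip solves
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t+\bigl(u^{\alpha+2}|u_{xxx}|^{\alpha-1}u_{xxx}\bigr)_x=0,& t>0,\ x\in\Omega,\\
u_x=u_{xxx}=0,& t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x),& x\in\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a bounded interval. The fluid is \textbf{shear-thickening} if $0<\alpha<1$, Newtonian if $\alpha=1$ and \textbf{shear-thinning} if $\alpha>1$. By the two scaling invariances of the equation we may and do assume that
\[
\Omega=(0,1)\qquad\text{and}\qquad\int_\Omega u_0\,dx=1.
\]

The main theorem of Jansen, Lienstromberg and Nik \cite{JLN} concerns initial values for which $\|u_0-1\|_{H^1(\Omega)}$ is small. It provides a global positive weak solution which equals $1$ after a finite time if $\alpha<1$, and tends to $1$ at least like $t^{-1/(\alpha-1)}$ if $\alpha>1$. We address two questions left open by this theorem: whether smallness is needed, and how exactly the flat film is approached.

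The first question is hardest for $\alpha<1$. Two parabolic droplets that meet in a corner form a steady state. Rounding off the corner at height $h$ gives a positive film, far from flat, whose energy dissipation is only of order $h^{1-\alpha}$. Hence the dissipation does not control the energy. In the Newtonian case the entropies $\int_\Omega u^{-s}dx$ overcome this difficulty, but their monotonicity rests on the linearity of the flux in $u_{xxx}$.

\subsection{Main results of the paper -- Large data and exact asymptotics}
The notions of solution are given in Section \ref{sec:frame}. Our first result has no smallness assumption.

\begin{theorem}[Large data]\label{thm:A}
There are absolute constants $\alpha_0\in(0,1)$ and $C>0$ with the following property. Let $\alpha_0<\alpha<1$. Let $u_0\in H^1(\Omega)$ be positive on $\bar\Omega$ or, more generally, non-negative with $S_0=\int_\Omega u_0^{-4/5}dx<\infty$. Then \eqref{eq:PDE} has a global non-negative weak solution $u$ such that:
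\begin{itemize}
\item[(i)] (Entropy estimate)
\[
\sup_{t\ge0}\int_\Omega u(t)^{-4/5}dx+\int_0^\infty\!\!\int_\Omega u^{-\alpha-4/5}|u_x|^{3\alpha+1}dx\,dt\le CS_0 .
\]
\item[(ii)] (Convergence in finite time) There is $t^*\le CS_0+\frac{8}{1-\alpha}$ such that $u(t)\to1$ in $H^1(\Omega)$ as $t\to t^*$, and $u(t)\equiv1$ for $t\ge t^*$.
\item[(iii)] (Positivity) The times at which $u(t)$ has a zero form a compact null set, possibly empty. On every interval that avoids this set, $u$ is a positive weak solution.
\end{itemize}
\end{theorem}

The bound for $t^*$ does not involve the $H^1$-norm of $u_0$. For the second result, write $\psi(z)=|z|^{\alpha-1}z$. If $\alpha\ne1$, then by Lemma \ref{lem:ODE} the non-zero solutions of the \textbf{profile equation}
\begin{equation}\label{eq:profile}
\bigl(\psi(\Phi''')\bigr)'=\Phi\quad\text{in }\Omega,\qquad \Phi'=\Phi'''=0\quad\text{on }\partial\Omega
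\end{equation}
are the functions $\pm\Phi_k$, $k\in\N$. Here $\Phi_1$ is decreasing on $\Omega$ and is extended evenly and $2$-periodically, and
\[
\Phi_k(x)=k^{\frac{3\alpha+1}{1-\alpha}}\Phi_1(kx).
\]

\begin{theorem}[Exact asymptotics]\label{thm:B}
Let $\alpha>0$, $\alpha\ne1$. Let $u$ be a non-constant positive weak solution of mass one on $[t_0,\infty)$ with $\inf u>0$. Then there are $k\in\N$ and a sign such that:
\begin{itemize}
\item[(i)] If $\alpha<1$, there is a first time $t^*<\infty$ with $u(t^*)\equiv1$, and
\[
\bigl((1-\alpha)(t^*-t)\bigr)^{-\frac1{1-\alpha}}\bigl(u(t)-1\bigr)\longrightarrow\pm\Phi_k\quad\text{in }C^2(\bar\Omega),\text{ as }t\nearrow t^*.
\]
\item[(ii)] If $\alpha>1$, then
\[
\bigl((\alpha-1)t\bigr)^{\frac1{\alpha-1}}\bigl(u(t)-1\bigr)\longrightarrow\pm\Phi_k\quad\text{in }C^2(\bar\Omega),\text{ as }t\to\infty.
\]
\end{itemize}
\end{theorem}

Theorem \ref{thm:B} applies to every non-constant solution in the main theorem of \cite{JLN}. In particular, the rate $t^{-1/(\alpha-1)}$ is attained by each of them. Starting shortly before they become flat, it also applies to the non-constant solutions of Theorem \ref{thm:A}.

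Theorem \ref{thm:A} has two limitations. The proof requires $\alpha_0$ to be close to $1$, and the large-data problem for $\alpha\le\alpha_0$ remains open. Furthermore, we do not exclude that the film touches the bottom at a null set of times.

We now compare with earlier work. Convergence of large data to the mean is known for $\alpha=1$ \cite{BBD,BP} and, by Ansini and Giacomelli \cite{AG}, for $\alpha>1$. The argument of \cite{AG} uses Bernis' inequalities, which are not available for the no-slip mobility if $\alpha<1$. Together with Theorem \ref{thm:A}, smallness is thus unnecessary for convergence whenever $\alpha>\alpha_0$. For $\alpha<1$, the best previous result known to us is due to Gladbach, Jansen and Lienstromberg \cite{GJL}. They construct global non-negative weak solutions for all $\alpha>0$ and prove convergence if the initial energy is below that of $\frac32(1-x^2)$, the least energy of a film with a zero. The Newtonian entropies go back to \cite{BF,BBDK,BBD,BP}. Hilder and Jansen \cite{HJ} recently combined them with computer-assisted entropies of higher order to exclude touchdown for $\alpha=1$. We know of no earlier entropy estimate for \eqref{eq:PDE} with $\alpha\neq1$.

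The proof of Theorem \ref{thm:B} adapts the method of monotone Rayleigh quotients for homogeneous flows, see \cite{BH,HL,BB}, to an equation with a non-constant mobility.

\subsection{The corrected entropy}
If $\alpha$ is close to $1$, the production of $\int_\Omega u^{-s}dx$ consists of a good Newtonian part and an error of size $1-\alpha$. The error contains third derivatives, while the good part controls only second derivatives. We pay for the error by adding a small multiple of a corrector $H$, which is a weighted local energy. Its weight is a Lipschitz continuous length scale, selected by minimisation. Minimality gives the required bounds on this scale and spares us from estimating its time derivative. Perturbing a nonlinear estimate from the linear case is in the spirit of Iwaniec and Sbordone \cite{IS}, although the technique is different.

\subsection{Outline of the paper}
Section \ref{sec:frame} fixes the functional framework. In Section \ref{sec:entropy} we prove the entropy estimate. Sections \ref{sec:large} and \ref{sec:profiles} contain the proofs of Theorems \ref{thm:A} and \ref{thm:B}. Two auxiliary lemmas are proved in the appendix.

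\section{Functional Framework}\label{sec:frame}

We write $p=\alpha+1$, $p'=p/\alpha$ and $W^3_{p,B}(\Omega)=\{z\in W^3_p(\Omega);\ z_x=0\text{ on }\partial\Omega\}$. For $z$ in this space, both $z_x$ and $z_{xx}$ have a zero. Hence, if $z$ has mass one,
\begin{equation}\label{eq:poincare}
\|z-1\|_{L_\infty(\Omega)}\le\|z_x\|_{L_2(\Omega)}\le\|z_{xxx}\|_{L_p(\Omega)}.
\end{equation}
Following \cite{BF}, we also use the more degenerate mobilities
\[
m_\eps(u)=\frac{u^{\alpha+2}}{1+\eps u^{-2}},\qquad\eps\ge0 .
\]
If no mobility is mentioned, we mean $m_0$.

\begin{definition}
A \textbf{positive weak solution} with mobility $m_\eps$ on a compact interval $I$ is a strictly positive function $u\in C(I;H^1(\Omega))\cap L_p(I;W^3_{p,B}(\Omega))$ such that the flux $j=m_\eps(u)\psi(u_{xxx})$ satisfies
\begin{equation}\label{eq:weak}
\iint(u\varphi_t+j\varphi_x)\,dx\,dt=0\qquad\text{for all }\varphi\in C^1_c(\mathring I\times\bar\Omega).
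\end{equation}
On a general interval we require this on every compact subinterval.

A \textbf{global non-negative weak solution} of \eqref{eq:PDE} is a continuous function $u\ge0$ on $[0,\infty)\times\bar\Omega$ with $u(0)=u_0$, $u\in L_\infty((0,\infty);H^1(\Omega))$ and $u_{xxx}\in L_{p,\mathrm{loc}}(\{u>0\})$, such that $u_x=0$ almost everywhere on the part of $(0,\infty)\times\partial\Omega$ where $u>0$, and such that $j=\mathbf 1_{\{u>0\}}u^{\alpha+2}\psi(u_{xxx})$ lies in $L_{p'}((0,\infty)\times\Omega)$ and satisfies \eqref{eq:weak}.
\end{definition}

The first notion is that of \cite{JLN}, and the second is modelled on \cite{BF,GJL}. Solutions conserve mass. The \textbf{energy} and the \textbf{dissipation} are
\[
E[u]=\frac12\int_\Omega u_x^2\,dx,\qquad D[u]=\int_\Omega m_\eps(u)|u_{xxx}|^p\,dx .
\]
For a positive weak solution, $u_x\in L_p(I;W^2_p\cap W^1_{p,0})$ and $u_{xt}$ lies in the dual space. The standard chain rule for such functions, which also implies their continuity with values in $L_2(\Omega)$, gives
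\begin{equation}\label{eq:chain}
\frac{d}{dt}E[u-z]=\int_\Omega j\,(z_{xxx}-u_{xxx})\,dx\qquad\text{for every fixed }z\in W^3_{p,B}(\Omega).
\end{equation}
In particular, $\frac d{dt}E[u]=-D[u]$. We use the following known existence result.

\begin{proposition}\label{prop:local}
Let $\alpha>0$, $\eps\geq0$, $u_0\in H^1(\Omega)$ and $0<\kappa<\min u_0$. There is a positive weak solution with mobility $m_\eps$ and initial value $u_0$, defined either on $[0,\infty)$ or on an interval $[0,T]$ with $\min u(T)=\kappa$.
\end{proposition}

For $\eps=0$ see \cite[Section 3]{JLN}. For general mobilities, \cite[Theorem 2.13]{GJL} gives a global positive weak solution of the equation with an additional singular potential that vanishes for $u\ge\kappa$. It suffices to stop this solution when its minimum reaches $\kappa$.

Finally, we recall an elementary fact on Dini derivatives.

\begin{lemma}\label{lem:dini}
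Let $F\colon[t_1,t_2]\to(-\infty,\infty]$ be lower semicontinuous with $F(t_1)<\infty$, and let $\varphi$ be continuous. Assume that $\liminf_{h\searrow0}h^{-1}(F(t+h)-F(t))\le\varphi(t)$ whenever $t<t_2$ and $F(t)<\infty$. Then $F(t_2)\le F(t_1)+\int_{t_1}^{t_2}\varphi\,dt$.
\end{lemma}

\begin{proof}
For $\nu>0$, the set of $t$ with $F(t)\le F(t_1)+\int_{t_1}^t(\varphi+\nu)$ is closed. Its largest element cannot be smaller than $t_2$.
\end{proof}

\section{An Entropy Estimate for Flow-Behaviour Exponents Close to One}\label{sec:entropy}

Fix $s\in(0,\frac32)$ and define the entropy density
\[
G_\eps(u)=\frac{u^{-s}}{s(s+1)}+\frac{\eps\,u^{-s-2}}{(s+2)(s+3)},\qquad\text{so that}\quad G_\eps''(u)\,m_\eps(u)=u^{\alpha-s}.
\]

\begin{theorem}[Entropy estimate]\label{thm:entropy}
There are $\delta_0\in(0,\frac14]$ and $c>0$, depending only on $s$, such that for $1-\delta_0\le\alpha\le1$ and $\eps\ge0$, every positive weak solution with mobility $m_\eps$ on $[0,T]$ satisfies
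\[
\int_\Omega G_\eps(u(T))\,dx+c\int_0^T\!\!\int_\Omega u^{-\alpha-s}|u_x|^{3\alpha+1}dx\,dt\le2\int_\Omega G_\eps(u(0))\,dx .
\]
\end{theorem}

In this section $\delta=1-\alpha\in[0,\frac14]$, $G=G_\eps$ and $m=m_\eps$. The positive constants $c,C$ depend only on $s$. Since $G$ is a positive combination of two powers, the functions
\[
g=-uG'(u)/G(u),\qquad\mu=u^2G''(u)/G(u)
\]
lie between $c$ and $C$. Moreover, $|ug'(u)|+|um'(u)/m(u)|\le C$.

\subsection{The entropy coordinate}
Until Subsection \ref{ssec:end}, let $u>0$ and $j$ be arbitrary smooth functions on $[t_1,t_2]\times\R$ that are $2$-periodic in $x$ and satisfy $u_t+j_x=0$. We replace $x$ by
\[
y=y(t,x)=\int_0^xG(u(t,x'))\,dx'.
\]
Choose $L\ge\max_t y(t,2)$ and then $P\in2\N$ so large that $A(t):=y(t,P)\ge L$ for all $t$. Integrals without a specified domain are taken over a period of length $P$ in $x$, or $A(t)$ in $y$. Thus $A$ is the entropy. As functions of $(t,y)$, define
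\[
v=\ln u,\quad w=v_y,\quad f=\frac{Gj}{u},\quad Z=\frac{u_{xxx}}{uG^3},\quad W=mG^{3\alpha+1}u^{\alpha-1},\quad V=\partial_ty(t,x)+G'(u)j .
\]
Since $\partial_x=G\partial_y$, we have
\begin{equation}\label{eq:derivs}
u_x=uGw,\qquad u_{xx}=uG^2\bigl(w_y+(1-g)w^2\bigr),\qquad|Z-w_{yy}|\le C\bigl(|ww_y|+|w|^3\bigr),
\end{equation}
as well as
\begin{equation}\label{eq:W}
\mu W=u^{2\alpha+1-s}G^{3\alpha},\qquad|W_y|\le C|w|W .
\end{equation}
The equation $u_t+j_x=0$ yields $V_x=G''u_xj$ and $v_t+Vw=-j_x/u+wG'j$. In the new variables this reads
\begin{equation}\label{eq:motion}
v_t+Vw=-f_y-(1+2g)wf,\qquad V_y=\mu wf,\qquad\frac{dA}{dt}=\int\mu wf\,dy .
\end{equation}
We write
\begin{equation}\label{eq:zeta}
f=W\bigl(\psi(Z)+\zeta\bigr),\qquad\text{where}\quad\zeta=\frac{G}{uW}\bigl(j-m\psi(u_{xxx})\bigr).
\end{equation}
The residual $\zeta$ vanishes for solutions. We carry it along so that we can mollify weak solutions.

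Let $N=|w_y|+w^2$, and let $\theta\in(0,1)$ be the absolute constant fixed in the proof of Lemma \ref{lem:minimiser} below. If $w(y)\neq0$, define the \textbf{local length scale} $r(y)>0$ by
\begin{equation}\label{eq:r}
\int_{y-r(y)}^{y+r(y)}\frac N{|w|}\,dy'=\theta .
\end{equation}
If $w(y)=0$, set $r(y)=0$. The function $w$ has a zero in every closed interval of length $L$, and $|w_y/w|$ is not integrable up to a zero. So $r$ is well defined and $r\le L$. Comparing nested intervals shows that $r$ is $1$-Lipschitz. On the interval in \eqref{eq:r}, the function $w$ has a fixed sign, and $|w|$ and $u$ vary at most by the factor $e^\theta$. In particular, $r|w|\le C\theta$. We set
\[
\cP=\int_{\{w\neq0\}}W|w|^pr^{-2\alpha}\,dy .
\]
By $r|w|\le C$ and \eqref{eq:W},
\begin{equation}\label{eq:Plower}
\cP\ge c\int\mu W|w|^{3\alpha+1}dy=c\int u^{-\alpha-s}|u_x|^{3\alpha+1}dx .
\end{equation}

\subsection{The entropy production}

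\begin{lemma}\label{lem:production}
We have $\cP<\infty$. If $\delta$ is small enough, depending only on $s$, then
\[
\int\mu Ww\,\psi(Z)\,dy\le-c\,\cP+C\delta\int Wr^2|Z|^p\,dy .
\]
\end{lemma}

\begin{proof}
We work on $\{w\neq0\}$ and set $\lambda=(|w|/r^2)^{-\delta}$. Then $\lambda w^2/r^2=|w|^pr^{-2\alpha}$.

\textbf{(i) A Hardy inequality.} Put $\omega=(W|w|^p)^{1/(2\alpha)}$. This function varies by a bounded factor on the interval in \eqref{eq:r}. Hence $\omega/r$ is bounded by a constant times the Hardy--Littlewood maximal function of $\omega N/|w|$. Since $2\alpha\in[\frac32,2]$, the maximal inequality in $L_{2\alpha}$ and H\"older's inequality give
\[
\cP\le C\int W|w|^\delta N^{2\alpha}dy\le C\Bigl(\int W\lambda N^2dy\Bigr)^{\alpha}\cP^{1-\alpha}.
\]
The middle term is finite. Therefore
\begin{equation}\label{eq:hardy}
\cP\le C\int W\lambda N^2\,dy .
\end{equation}

\textbf{(ii) Linearisation of the flux.} For $z\in\R$ we have $|\psi(z)-z|\le\delta\max\{|z|,|z|^\alpha\}\bigl|\ln|z|\bigr|\le\delta(1+|z|^p)$. With $z=r^2Z/|w|$ we obtain
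\begin{equation}\label{eq:lin}
|w|\,|\psi(Z)-\lambda Z|\le\delta\bigl(|w|^pr^{-2\alpha}+r^2|Z|^p\bigr).
\end{equation}

\textbf{(iii) The Newtonian identity.} The function $B=u^{1-s}u_xu_{xx}-\frac{3-s}9u^{-s}u_x^3$ satisfies
\[
B_x=u^{1-s}u_xu_{xxx}+u^{1-s}\Bigl(u_{xx}-\frac s3\frac{u_x^2}u\Bigr)^2+\frac{s(3-2s)}9u^{-1-s}u_x^4 .
\]
By \eqref{eq:derivs}, $B_y\ge u^{3-s}G^3(wZ+cN^2)$ and $|B|\le Cu^{3-s}G^3|w|N$. We multiply by $\phi=\lambda(u^2G^3)^{-\delta}$, which satisfies
\[
\phi\,u^{3-s}G^3=\mu W\lambda,\qquad|\phi_y|\le C\delta\phi\Bigl(\frac N{|w|}+\frac1r\Bigr).
\]
Consequently $|\phi_yB|\le C\delta W\lambda(N^2+w^2/r^2)$. Together with \eqref{eq:lin} we get, for small $\delta$,
\[
\mu Ww\psi(Z)\le(\phi B)_y-cW\lambda N^2+C\delta W\bigl(|w|^pr^{-2\alpha}+r^2|Z|^p\bigr).
\]
At the endpoints of each component of $\{w\ne0\}$ we have $|\phi B|\le CW|w|^\alpha r^{2\delta}N\to0$. We integrate over the components, sum, and use \eqref{eq:hardy} to absorb $C\delta\cP$.
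\end{proof}

\subsection{The corrector}
Let $\chi(z)$ be the multiple of $(1-z^2)_+^4$ with integral one. Note that $z\chi'\le0$ and $|\chi'|^2\le C\chi$. For $y\in\R$ and $\rho\ge0$ write $\langle h\rangle=\int_\R\chi(z)h(y+\rho z)\,dz$. Define the following smooth functions of $(t,y,\rho)$:
\[
a=\rho\langle w\rangle,\qquad b^2=\rho^2\bigl\langle(w-\langle w\rangle)^2\bigr\rangle,\qquad e=a^2+b^2=\rho^2\langle w^2\rangle,
\]
\[
\Gamma=Kb^2+e^2-\gamma(a),\qquad\text{where}\quad\gamma(a)=\frac{a^2}{1+a^2}.
\]
The absolute constant $K\ge1$ is fixed in the next proof. We call $\ell\colon\R\to[0,L]$ \textbf{admissible} at time $t$ if it is $A(t)$-periodic and $\frac12$-Lipschitz. The \textbf{corrector} is
\[
H(t)=\min_{\ell\text{ admissible}}J_t(\ell),\qquad J_t(\ell)=\int\Gamma(t,y,\ell(y))\,dy .
\]
By the Arzel\`a--Ascoli theorem, the minimum is attained and $H$ is lower semicontinuous. Since $\Gamma\ge-1$ and $J_t(0)=0$,
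\begin{equation}\label{eq:Hbound}
-A\le H\le0 .
\end{equation}

Lowering $\ell$ at one point forces us to lower it along a cone that may extend over many scales. The next lemma shows that the cost does not depend on the length of the cone. We suppress $t$ in the notation.

\begin{lemma}\label{lem:cone}
Let $\Lambda\ge0$ be affine with slope $\frac12$ on $[y_1,y_2]$, and let $q\ge0$ be Lipschitz. Then
\begin{align*}
\int_{y_1}^{y_2}\bigl(\Gamma(y,\Lambda+q)-\Gamma(y,\Lambda)\bigr)dy
\ge\int_{y_1}^{y_2}\!\!\int_\Lambda^{\Lambda+q}\frac{e^2}\rho\,d\rho\,dy-4q(y_1)-4\int_{y_1}^{y_2}(q_y)_+\,dy .
\end{align*}
The mirror image of this statement holds for slope $-\frac12$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:avg}
\rho\partial_y\langle h\rangle=-\int_\R\chi'(z)h(y+\rho z)\,dz,\qquad\rho\partial_\rho\langle h\rangle=-\int_\R(z\chi)'(z)h(y+\rho z)\,dz .
\end{equation}
Both kernels have mean zero and are bounded by a multiple of $\sqrt\chi$. Thus
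\[
|\rho\partial_ya|+|\rho\partial_\rho a-a|\le C_1b
\]
with an absolute constant $C_1$. Next, $b^2/\rho=\min_{k\in\R}\int_\R\chi((y'-y)/\rho)(w(y')-k)^2dy'$ is non-decreasing in $\rho$, and so is $e/\rho$. Hence $\rho\partial_\rho b^2\ge b^2$ and $\rho\partial_\rho e\ge e$. Using $\gamma'(a)^2\le2a\gamma'(a)$, we find
\begin{equation}\label{eq:calib}
\rho\Bigl[\partial_\rho\Gamma+4\bigl(\pm\partial_y+\tfrac12\partial_\rho\bigr)\gamma(a)\Bigr]\ge Kb^2+2e^2+a\gamma'(a)-5C_1|\gamma'(a)|b\ge e^2,
\end{equation}
provided that $K=1+13C_1^2$.

Now let $I(y)=\int_\Lambda^{\Lambda+q}\gamma(a(y,\rho))\,d\rho$. Then $0\le I\le q$ and
\[
I_y=\int_\Lambda^{\Lambda+q}\bigl(\partial_y+\tfrac12\partial_\rho\bigr)\gamma(a)\,d\rho+\gamma\bigl(a(y,\Lambda+q)\bigr)q_y .
\]
Since $0\le\gamma\le1$, it follows that
\[
\int_{y_1}^{y_2}\!\!\int_\Lambda^{\Lambda+q}\bigl(\partial_y+\tfrac12\partial_\rho\bigr)\gamma(a)\,d\rho\,dy\le q(y_2)+\int_{y_1}^{y_2}(q_y)_-\,dy=q(y_1)+\int_{y_1}^{y_2}(q_y)_+\,dy .
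\]
Integrating \eqref{eq:calib}, divided by $\rho$, over the same region proves the claim.
\end{proof}

\begin{lemma}[Bounds for the optimal scale]\label{lem:minimiser}
Every minimiser $\ell$ of $J_t$ satisfies $\ell\ge r/2$ and
\begin{equation}\label{eq:upper}
\ell(y_0)\int_{y_0-\ell(y_0)}^{y_0+\ell(y_0)}w^2\,dy\le C\qquad\text{for all }y_0\in\R .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{(i) Lower bound.} Let $0<\rho\le r(y)$ and $a_0=\rho w(y)$. Then $0<|a_0|\le C\theta$, and $w=w(y)(1+O(\theta))$ on $[y-\rho,y+\rho]$. By \eqref{eq:avg}, both $a$ and $\rho\partial_\rho a$ equal $a_0(1+O(\theta))$, while $\rho\partial_\rho b^2$ and $\rho\partial_\rho e^2$ are $O(\theta^2a_0^2)$. All these constants are absolute. We can therefore fix $\theta$ such that
\[
\rho\partial_\rho\Gamma\le a_0^2\bigl(-2+C\theta+CK\theta^2\bigr)<0\qquad\text{for }0<\rho\le r(y).
\]
Since $\max\{\ell,r/2\}$ is admissible, minimality implies $\ell\ge r/2$.

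\textbf{(ii) Upper bound.} Let $\ell_0=\ell(y_0)>0$ and $\Lambda(y)=\frac12\ell_0+\frac12\operatorname{dist}(y,y_0+A\mathbb Z)$. The function $q=(\ell-\Lambda)_+$ equals $\ell_0/2$ at $y_0$. It does not increase as we move away from $y_0$ through either half period. As $\min\{\ell,\Lambda\}$ is admissible, Lemma \ref{lem:cone} gives
\[
0\ge J_t(\ell)-J_t(\min\{\ell,\Lambda\})\ge\iint_{\{\Lambda<\rho<\ell\}}\frac{e^2}\rho\,d\rho\,dy-4\ell_0 .
\]
Because $\ell_0\le A$, the region of integration contains the box $|y-y_0|<\frac18\ell_0$, $\frac9{16}\ell_0<\rho<\frac{15}{16}\ell_0$. Hence $e\le C$ at some point $(y,\rho)$ of this box. The interval of radius $\frac23\rho$ around $y$ contains the interval of radius $\frac14\ell_0$ around $y_0$. Therefore
\[
\ell_0\int_{y_0-\ell_0/4}^{y_0+\ell_0/4}w^2\,dy\le C .
\]
This holds for every $y_0$. Since $\ell\ge\ell_0/2$ on $[y_0-\ell_0,y_0+\ell_0]$, a covering by boundedly many such intervals yields \eqref{eq:upper}.
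\end{proof}

At each time we choose a minimiser $\ell$ and set
\[
\cQ=\int W\ell^2|Z|^p\,dy,\qquad\cR=\int W\ell^2|\zeta|^{p'}dy .
\]
H\"older's inequality and $\ell\ge r/2$ give
\begin{equation}\label{eq:wf}
\int W|w||Z|^\alpha dy\le C\cP^{1/p}\cQ^{1/p'},\qquad\int W|w||\zeta|\,dy\le C\cP^{1/p}\cR^{1/p'} .
\end{equation}

\begin{proposition}[Evolution of the corrector]\label{prop:H}
For every $t\in[t_1,t_2)$,
\[
\limsup_{h\searrow0}\frac{H(t+h)-H(t)}h\le-c\,\cQ+C(\cP+\cR).
\]
\end{proposition}

\begin{proof}
\textbf{(i) A competitor at time $t+h$.} Let $X_h$ be the flow defined by $\partial_hX_h=V(t+h,X_h)$, $X_0(y)=y$. Since $V(t,y+A)=V(t,y)+\frac{dA}{dt}$, the function $\tilde\ell=\ell\circ X_h^{-1}$ is $A(t+h)$-periodic. Moreover,
\[
\int\bigl(|\tilde\ell_y|-\tfrac12\bigr)_+dy=\int\bigl(|\ell_y|-\tfrac12\partial_yX_h\bigr)_+dy\le\frac h2\int|V_y|\,dy+O(h^2).
\]
The envelope $\hat\ell(y)=\min_{y'}\bigl(\tilde\ell(y')+\frac12|y-y'|\bigr)$ is admissible at time $t+h$. Each component of $\{\hat\ell<\tilde\ell\}$ is a bounded interval on which $\hat\ell$ first has slope $\frac12$ and then slope $-\frac12$; one of the two parts may be empty. We apply Lemma \ref{lem:cone} to each part with $q=\tilde\ell-\hat\ell$, which vanishes at the ends of the component. This gives
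\[
H(t+h)\le J_{t+h}(\hat\ell)\le J_{t+h}(\tilde\ell)+2h\int|V_y|\,dy+O(h^2).
\]
Here $J_{t+h}(\tilde\ell)=\int\Gamma(t+h,X_h(y),\ell(y))\,\partial_yX_h(y)\,dy$. By \eqref{eq:upper}, $e$ and $\Gamma$ are bounded at the points $(t,y,\ell(y))$. Let a dot denote $\partial_t+V\partial_y$ at fixed $\rho$. In view of \eqref{eq:motion}, we have shown that
\begin{equation}\label{eq:envelope}
\limsup_{h\searrow0}\frac{H(t+h)-H(t)}h\le\int\dot\Gamma(t,y_0,\ell(y_0))\,dy_0+C\int|wf|\,dy .
\end{equation}

\textbf{(ii) The local energy balance.} If $\ell(y_0)=0$, then $\dot\Gamma=0$. Otherwise put
\[
\rho=\ell(y_0),\quad U=(y_0-\rho,y_0+\rho),\quad\xi(y)=\chi\Bigl(\frac{y-y_0}\rho\Bigr),\quad\tilde V=V-V(t,y_0).
\]
Then $a=\int_U\xi w$ and $e=\rho\int_U\xi w^2$. Differentiating the first equation of \eqref{eq:motion} in $y$ and integrating by parts, we obtain
\begin{align*}
\dot a&=\int_U\xi_y\tilde Vw-\int_Uf\bigl(\xi_{yy}-(1+2g)\xi_yw\bigr),\\
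\dot e&=\rho\int_U(\xi_y\tilde V-\xi V_y)w^2-2\rho\int_Uf\bigl((\xi w)_{yy}-(1+2g)w(\xi w)_y\bigr).
\end{align*}
Furthermore, $\dot\Gamma=(K+2e)\dot e-(2Ka+\gamma'(a))\dot a$. We use \eqref{eq:derivs}, \eqref{eq:upper} and the bounds $|\tilde V|\le C\int_U|wf|$ on $U$ and $|a|\le C\int_U|w|\le C$. They yield
\begin{equation}\label{eq:Gammadot}
\dot\Gamma\le-2(K+2e)\rho\int_U\xi fZ+C\rho\int_U|f|\,T,
\end{equation}
where
\[
T=\rho^{-3}\int_U|w|+\rho^{-2}|w|+\rho^{-1}\bigl(|w_y|+w^2\bigr)+|ww_y|+|w|^3 .
\]

\textbf{(iii) Interpolation.} We claim that for every $\nu>0$,
\begin{equation}\label{eq:T}
\|T\|_{L_p(U)}\le\nu\|Z\|_{L_p(U)}+C_\nu\rho^{-2}\|w\|_{L_p(U)} .
\end{equation}
Replacing $w$ by $\rho w(y_0+\rho\,\cdot)$, we may assume $\rho=1$ and, by \eqref{eq:upper}, $\|w\|_2\le C$. Let $M=\|w\|_{W^2_p(U)}$. Uniformly in $p\in[\frac74,2]$, the Gagliardo--Nirenberg inequalities give
\[
\|w\|_\infty\le C\|w\|_2^{2/3}M^{1/3},\qquad\|w_y\|_p\le C\|w\|_2^{1/2}M^{1/2},\qquad\|w\|_2\le C\|w\|_p^{1/2}M^{1/2}.
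\]
Since $\|w\|_2\le C\min\{1,M\}$, we get $\|T\|_p\le C\|w\|_2^{1/6}M^{5/6}\le C\|w\|_p^{1/12}M^{11/12}$. By \eqref{eq:derivs}, $M\le C(\|Z\|_p+\|T\|_p)$. Young's inequality now gives \eqref{eq:T}.

\textbf{(iv) Summation.} By \eqref{eq:W} and \eqref{eq:upper}, the weight $W$ varies by a bounded factor on $U$. We insert \eqref{eq:zeta} into \eqref{eq:Gammadot} and use Young's inequality and \eqref{eq:T}. For every $\nu>0$ this gives
\[
\dot\Gamma\le-2\rho\int_U\xi W|Z|^p+\nu\rho\int_UW|Z|^p+C_\nu\rho\int_UW\bigl(\rho^{-2p}|w|^p+|\zeta|^{p'}\bigr).
\]
We integrate in $y_0$ and change the order of integration. If $y\in U$, then $\frac12\rho\le\ell(y)\le\frac32\rho$, so $|y-y_0|\le2\ell(y)$. Conversely, $|y-y_0|\le\frac14\ell(y)$ implies $\xi(y)\ge c$. Since $2-2p=-2\alpha$ and $\ell\ge r/2$, we obtain
\[
\int\dot\Gamma\,dy_0\le-(c-C\nu)\cQ+C_\nu(\cP+\cR).
\]
By \eqref{eq:wf}, the last term of \eqref{eq:envelope} is at most $\nu\cQ+C_\nu(\cP+\cR)$. Choosing $\nu$ small completes the proof.
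\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}\label{ssec:end}
By \eqref{eq:motion}, Lemma \ref{lem:production}, \eqref{eq:wf} and $r\le2\ell$,
\[
\frac{dA}{dt}\le-c\,\cP+C\delta\,\cQ+C\cR .
\]
We add $\eta$ times the inequality of Proposition \ref{prop:H}. First we choose $\eta\in(0,\frac12]$ so small that the term $C\eta\cP$ is absorbed. Then we choose $\delta_0$ so small that $C\delta\cQ$ is absorbed by $-c\eta\cQ$. The upper right Dini derivative of $A+\eta H$ is then at most $-c\cP+C\cR$. By \eqref{eq:zeta}, \eqref{eq:Plower}, Lemma \ref{lem:dini} and \eqref{eq:Hbound},
\begin{equation}\label{eq:smooth}
\tfrac12A(t_2)+c\int_{t_1}^{t_2}\!\!\int u^{-\alpha-s}|u_x|^{3\alpha+1}dx\,dt\le A(t_1)+C_*\int_{t_1}^{t_2}\!\!\int|j-m(u)\psi(u_{xxx})|^{p'}dx\,dt .
\end{equation}
The numbers $L$, $P$ and $C_*$ can be chosen in terms of $s$, $\eps$ and positive upper and lower bounds for $u$.

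Now let $u$ be a positive weak solution, and let $0<t_1<t_2<T$. Extend $u$ evenly and $j$ oddly to $2$-periodic functions. By the boundary conditions, the extension of $u$ lies in $L_p((0,T);W^3_{p,\mathrm{loc}}(\R))$, and $u_t+j_x=0$ on $(0,T)\times\R$. We mollify $u$ and $j$ in $(t,x)$ and apply \eqref{eq:smooth}. As the mollification parameter tends to zero, the heights converge uniformly, their third derivatives converge in $L_p$, and the fluxes converge in $L_{p'}$. Hence the last term of \eqref{eq:smooth} tends to zero. We use Fatou's lemma, divide by $P$, and let $t_1\to0$ and $t_2\to T$. \qed

\section{Shear-Thickening Power-Law Fluids -- Convergence in Finite Time for Large Data}\label{sec:large}

We apply Theorem \ref{thm:entropy} with $s=\frac45$ and put $\alpha_0=1-\delta_0\ge\frac34$. Let $\alpha$ and $u_0$ be as in Theorem \ref{thm:A}, and let $0<\eps\le1$. The initial values $u_0^\eps=u_0+\sqrt\eps$ have energy $E[u_0]$ and satisfy $\int_\Omega G_\eps(u_0^\eps)\,dx\le CS_0$. Every positive weak solution $u^\eps$ with mobility $m_\eps$ and initial value $u^\eps_0$ therefore obeys
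\begin{gather}
E[u^\eps](T)+\int_0^TD[u^\eps]\,dt=E[u_0],\label{eq:Eeps}\\
\int_\Omega G_\eps(u^\eps(T))\,dx+\int_0^T\!\!\int_\Omega(u^\eps)^{-\alpha-s}|u^\eps_x|^{3\alpha+1}dx\,dt\le CS_0.\label{eq:Seps}
\end{gather}
If $u^\eps(T)$ attains its minimum $\kappa$ at $x_0$, then $u^\eps(T,x)\le\kappa+(2E[u_0]|x-x_0|)^{1/2}$. On the other hand, $\eps\int_\Omega u^\eps(T)^{-s-2}dx\le CS_0$. Thus $\kappa\ge\kappa_\eps>0$ with $\kappa_\eps$ independent of $T$, and Proposition \ref{prop:local} provides a solution $u^\eps$ on $[0,\infty)$.

\begin{lemma}[Convergence of approximations]\label{lem:limit}
Along a sequence $\eps\searrow0$, the functions $u^\eps$ converge locally uniformly on $[0,\infty)\times\bar\Omega$ to a global non-negative weak solution $u$ of \eqref{eq:PDE}. On every time interval on which $u>0$, it is a positive weak solution.
\end{lemma}

The proof uses the localised Minty argument, as in \cite{GJL}, and is given in the appendix.

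\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
Let $u$ be given by Lemma \ref{lem:limit}, and put $\beta=\frac{2\alpha+1-s}{3\alpha+1}\in[\frac12,1]$. Then
\[
u^{-\alpha-s}|u_x|^{3\alpha+1}=\beta^{-3\alpha-1}|(u^\beta)_x|^{3\alpha+1}.
\]

\textbf{(i)} This follows from \eqref{eq:Seps}, Fatou's lemma and weak lower semicontinuity.

\textbf{(ii)} Let $\vartheta=6^{-4}$ and $t_1=CS_0/\vartheta$ with the constant of \eqref{eq:Seps}. For each $\eps$ there is a time $t_\eps\le t_1$ at which the inner integral in the second term of \eqref{eq:Seps} is at most $\vartheta$. At this time $(u^\eps)^\beta$ has oscillation at most $1$. Since $u^\eps$ has mean at most $2$, we get $u^\eps(t_\eps)\le9$. Therefore
\[
\|u^\eps_x(t_\eps)\|_{L_2(\Omega)}\le\|u^\eps_x(t_\eps)\|_{L_{3\alpha+1}(\Omega)}\le(81\vartheta)^{\frac1{3\alpha+1}}\le\tfrac12 .
\]
The energy of $u^\eps$ is non-increasing. In the limit, $\sigma(t)=\|u_x(t)\|_{L_2(\Omega)}\le\frac12$ for all $t\ge t_1$. Hence $u\ge\frac12$ is a positive weak solution on $[t_1,\infty)$. By \eqref{eq:poincare} and \eqref{eq:chain}, $\sigma$ is continuous and non-increasing there, and $\sigma'\le-\frac18\sigma^\alpha$ as long as $\sigma>0$. So $\sigma$ vanishes before the time $t^*=t_1+8/(1-\alpha)$ and remains zero.

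\textbf{(iii)} By continuity and (ii), the set of times at which $u$ has a zero is compact. For almost every $t$ we have $u(t)^\beta\in W^1_{3\alpha+1}(\Omega)$. If $u(t,x_0)=0$ at such a time, then
\[
u(t,x)\le C_t|x-x_0|^{\frac{3\alpha}{2\alpha+1-s}} .
\]
Since $3\alpha s\ge2\alpha+1-s$ for $s=\frac45$ and $\alpha\ge\frac12$, this contradicts $u(t)^{-s}\in L_1(\Omega)$. The last assertion is part of Lemma \ref{lem:limit}.
\end{proof}

\section{Power-Law Fluids with $\alpha\ne1$ -- Asymptotic Profiles}\label{sec:profiles}

Let $u$ be as in Theorem \ref{thm:B}, without loss of generality with $t_0=0$. In this section, constants may depend on $\alpha$, $\inf u$ and $E[u](0)$. We write $\|\cdot\|$ for the norm of $L_2(\Omega)$ and $\sigma=\|u_x\|$. We set $D(t)=\infty$ if $u(t)\notin W^3_{p,B}(\Omega)$, so that $D=D[u]$ is lower semicontinuous in $t$.

Let $t^*\in(0,\infty]$ be the first zero of $\sigma$. On $(0,t^*)$ we define the normalised solution and the \textbf{Rayleigh quotient} by
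\[
\hat u=\frac{u-1}\sigma,\qquad R=\frac D{\sigma^p}.
\]
By \eqref{eq:poincare}, $R\ge c>0$. Since $\sigma'=-D/\sigma=-R\sigma^\alpha$, we have $\sigma\searrow0$ as $t\nearrow t^*$.

\begin{proposition}[Almost monotonicity]\label{prop:rayleigh}
The functions $D$ and $1/D$ are locally bounded on $(0,t^*)$, and $u_x\in H^1_{\mathrm{loc}}((0,t^*);L_2(\Omega))$. For $0<t_1<t_2<t^*$,
\[
\ln R(t_2)+C\sigma(t_2)+\frac12\int_{t_1}^{t_2}\frac{\sigma^2}D\|\hat u_{xt}\|^2dt\le\ln R(t_1)+C\sigma(t_1).
\]
\end{proposition}

\begin{proof}
Let $t<t^*$ with $D(t)<\infty$, and put $d(t,h)=\|u_x(t+h)-u_x(t)\|$. By conservation of mass, $u(t+h)^{\alpha+2}\le(1+C_0d(t,h))\,u(t)^{\alpha+2}$. We use \eqref{eq:chain} with $z=u(t)$ and the convexity of $|\cdot|^p$ to obtain
\begin{equation}\label{eq:evi}
\frac p2d(t,h)^2\le\int_0^h\bigl(D(t)-D(t+h')+C_0D(t)\,d(t,h')\bigr)dh' .
\end{equation}

\textbf{(i) Regularity.} Suppose that $D(t+h)-D(t)\ge3C_0^2D(t)^2h$ for all small $h$. Taking the supremum over smaller values of $h$ in \eqref{eq:evi} gives $d(t,h)\le2C_0D(t)h$. Then the right-hand side of \eqref{eq:evi} is negative, which is absurd. So the lower right Dini derivative of $D$ is at most $3C_0^2D^2$. By lower semicontinuity of $D$, the upper right Dini derivative of $E=E[u]$ is at most $-D$. Lemma \ref{lem:dini} shows that
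\[
\ln D+3C_0^2E\quad\text{is finite and non-increasing on }(0,t^*).
\]
In particular, $\ln D$ is locally of bounded variation, and the singular part of its derivative is non-positive.

Integrating \eqref{eq:evi} over $t\in(t_1,t_2)$, we see that $Q(h)=\|d(\cdot,h)\|_{L_2(t_1,t_2)}$ satisfies $Q(h)^2\le C'h^2+C'\int_0^hQ$ for small $h$, with $C'$ depending on $t_1,t_2$. Thus $Q(h)=O(h)$, which proves $u_x\in H^1_{\mathrm{loc}}((0,t^*);L_2(\Omega))$.

\textbf{(ii) The differential inequality.} We divide \eqref{eq:evi} by $h^2$ and let $h\searrow0$. For almost every $t$ this gives
\[
D'\le-p\|u_{xt}\|^2+C_0D\|u_{xt}\| .
\]
Since $\|\hat u_x\|=1$, we have $\|u_{xt}\|^2=|\sigma'|^2+\sigma^2\|\hat u_{xt}\|^2$. Using $D=\sigma|\sigma'|\le C|\sigma'|$ and Young's inequality, we find
\[
(\ln R)'\le-p\frac{\sigma^2}D\|\hat u_{xt}\|^2+C_0|\sigma'|+C_0\sigma\|\hat u_{xt}\|\le-\frac12\frac{\sigma^2}D\|\hat u_{xt}\|^2-C\sigma' .
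\]
The singular part of the derivative of $\ln R$ is non-positive, so we may integrate.
\end{proof}

\begin{lemma}[Classification of profiles]\label{lem:ODE}
Let $\alpha\neq1$. Problem \eqref{eq:profile} has a non-zero decreasing solution $\Phi_1$, and its non-zero solutions are exactly $\pm\Phi_k$, $k\in\N$.
\end{lemma}

Results of this kind are classical, compare \cite{Dal,DO}. A short proof is included in the appendix.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
We use the time variable $\tau=-\ln\sigma$. It satisfies $d\tau/dt=D/\sigma^2$ and tends to infinity as $t\nearrow t^*$. By Proposition \ref{prop:rayleigh}, there is $\tau_1$ such that $R$ is bounded above and away from zero on $[\tau_1,\infty)$, and
\begin{equation}\label{eq:tau}
\int_{\tau_1}^\infty\|\hat u_{x\tau}\|^2d\tau<\infty .
\end{equation}
In particular, $\hat u(\tau)$ is bounded in $W^3_p(\Omega)$ and hence relatively compact in $C^2(\bar\Omega)$. For almost every $\tau$, the equation takes the form
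\begin{equation}\label{eq:hat}
u^{\alpha+2}\psi(\hat u_{xxx})=R\int_0^x(\hat u-\hat u_\tau)\,dx' .
\end{equation}

Call a sequence $\tau_i\to\infty$ \emph{good} if \eqref{eq:hat} holds at every $\tau_i$ and $\|\hat u_{x\tau}(\tau_i)\|\to0$. Along a subsequence of a good sequence, $R\to R_\infty>0$ and $\hat u\to U$ in $C^2(\bar\Omega)$, where $U$ has mean zero and $\|U'\|=1$. Since $u\to1$ uniformly, \eqref{eq:hat} shows that $\hat u_{xxx}$ converges uniformly and that $\psi(U''')=R_\infty\int_0^xU$. Thus $R_\infty^{1/(1-\alpha)}U$ solves \eqref{eq:profile}. By Lemma \ref{lem:ODE},
\begin{equation}\label{eq:U}
U=\pm\frac{\Phi_k}{\|\Phi_k'\|},\qquad R_\infty=\|\Phi_k'\|^{1-\alpha}\qquad\text{for some }k\in\N .
\end{equation}
By \eqref{eq:tau}, every sequence tending to infinity lies within distance one of a good sequence, and $\sup_{0\le h\le1}\|\hat u_x(\tau+h)-\hat u_x(\tau)\|\to0$. So every accumulation point of $\hat u$ has the form \eqref{eq:U}. The set of accumulation points is connected and countable, hence a single point $U$.

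It follows that $R\to R_\infty$ along every good sequence. Together with \eqref{eq:tau} and the boundedness of $1/R$, this implies $\int_\tau^{\tau+1}|R^{-1}-R_\infty^{-1}|\,d\tau'\to0$. We integrate $dt/d\tau=e^{-(1-\alpha)\tau}/R$. If $\alpha<1$, then $t^*<\infty$ and
\[
(1-\alpha)(t^*-t)=\bigl(1+o(1)\bigr)\,\sigma^{1-\alpha}/R_\infty .
\]
If $\alpha>1$, then $t^*=\infty$ and $(\alpha-1)t=(1+o(1))\,\sigma^{1-\alpha}/R_\infty$. Since $u-1=\sigma\hat u$, both assertions follow from \eqref{eq:U}.
\end{proof}

\appendix
\section{Proofs of Lemma \ref{lem:limit} and Lemma \ref{lem:ODE}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:limit}}]
\textbf{(i) Compactness.} By \eqref{eq:Eeps}, the functions $u^\eps$ are bounded in $L_\infty((0,\infty);H^1(\Omega))$, and their fluxes $j^\eps$ are bounded in $L_{p'}((0,\infty)\times\Omega)$. By the Aubin--Lions--Simon theorem, a subsequence satisfies $u^\eps\to u$ locally uniformly and $j^\eps\rightharpoonup j$. The pair $(u,j)$ satisfies \eqref{eq:weak}. By \eqref{eq:Seps} and Fatou's lemma, $u>0$ almost everywhere.

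Extend the heights evenly and the fluxes oddly to $2$-periodic functions. On each compact rectangle in $\{u>0\}$, \eqref{eq:Eeps} bounds $u^\eps$ in $L_p(W^3_p)$ for small $\eps$. So $u^\eps\rightharpoonup u$ in this space. This gives the boundary condition, and also the last assertion of the lemma once $j$ is identified. Interpolation with the uniform convergence gives $u^\eps\to u$ in $L_p(C^2)$ on the rectangle. By the energy bound, also $u^\eps_x\to u_x$ in $L_2$ there.

\textbf{(ii) The limit flux.} Let $\varphi\ge0$ be smooth and supported in the interior of such a rectangle. Testing $u_t+j_x=0$ with $(\varphi u_x)_x$, which is justified by mollification, gives
\[
\iint\varphi\,j\,u_{xxx}=\iint\Bigl(\tfrac12\varphi_tu_x^2-j\,(2\varphi_xu_{xx}+\varphi_{xx}u_x)\Bigr).
\]
The same identity holds for $(u^\eps,j^\eps)$, and the right-hand sides converge by (i). Hence $\iint\varphi j^\eps u^\eps_{xxx}\to\iint\varphi ju_{xxx}$. For $z\in L_p$, the monotonicity of $\psi$ now yields
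\[
0\le\iint\varphi\bigl(j^\eps-m_\eps(u^\eps)\psi(z)\bigr)(u^\eps_{xxx}-z)\longrightarrow\iint\varphi\bigl(j-u^{\alpha+2}\psi(z)\bigr)(u_{xxx}-z).
\]
We take $z=u_{xxx}\pm\nu\tilde z$, divide by $\nu$ and let $\nu\searrow0$. This shows that $j=u^{\alpha+2}\psi(u_{xxx})$ almost everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:ODE}}]
In terms of $Y=\psi(\Phi''')$, so that $\Phi=Y'$, problem \eqref{eq:profile} becomes
\[
Y''''=|Y|^{\frac1\alpha-1}Y\quad\text{in }\Omega,\qquad Y=Y''=0\quad\text{on }\partial\Omega .
\]
Every solution extends to an odd $2$-periodic solution on $\R$.

\textbf{(i) Existence.} Minimise $\|Y''\|$ in $H^2(\Omega)\cap H^1_0(\Omega)$ subject to $\|Y\|_{L_{p'}(\Omega)}=1$. The solution $\tilde Y\in H^1_0(\Omega)$ of $-\tilde Y''=|Y''|$ satisfies $\tilde Y\ge|Y|$. So there is a positive concave minimiser. Since $\alpha\ne1$, a positive multiple $Y_1$ of it solves the problem. By concavity, the zeros of its extension are simple, and they are exactly the integers. For every real $k>0$, the function $Y_k(x)=k^{4\alpha/(1-\alpha)}Y_1(kx)$ solves the differential equation. We set $\Phi_k=Y_k'$.

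\textbf{(ii) Classification.} Let $Y\not\equiv0$ be a solution. The quantity $Y'Y'''-\frac12(Y'')^2-\frac1{p'}|Y|^{p'}$ is constant, and integration by parts shows that its mean is negative. Hence $Y'(0)\ne0$. After a change of sign, there is a real $k>0$ with $Y'(0)=Y_k'(0)$.

Suppose that $Y'''(0)>Y_k'''(0)$. Then $\Delta=Y-Y_k$ is positive for small $x>0$, and $\Delta''''\ge0$ as long as $\Delta\ge0$. So $\Delta\ge cx^3$ for all $x>0$, which contradicts boundedness. The opposite inequality is excluded in the same way. Thus $Y$ and $Y_k$ have the same Cauchy data at $0$.

Near any point $x_0$ at which their Cauchy data agree, we have $|\Delta''''|\le C(1+|x-x_0|^{1/\alpha-1})|\Delta|$, because the zeros of $Y_k$ are simple. The coefficient is integrable, so Gronwall's inequality gives $Y=Y_k$ on $\R$. Finally, $Y(1)=0$ forces $k\in\N$.
\end{proof}

\end{document}
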